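\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{question}[equation]{Question}
\newcommand{\g}{\mathfrak g}
\newcommand{\ce}{\mathfrak c}
\newcommand{\el}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\ka}{\mathfrak k}
\newcommand{\ah}{\mathfrak a}
\newcommand{\te}{\mathfrak t}
\newcommand{\LL}{\mathfrak L}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ach}{A_{\mathrm{ch}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
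\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

\title{The exterior algebra and skew-invariants\\ of a $\theta$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\g=\bigoplus_{i\in\Z/m}\g_i$ be a periodic grading of a complex semisimple Lie algebra, given by an automorphism $\theta$. Let $G_0$ be the connected subgroup of the adjoint group with Lie algebra $\g_0$. The linear groups $G_0\to GL(\g_1)$ are Vinberg's $\theta$-groups, and their polynomial invariants are described in \cite{Vi}. This paper is about their algebras of skew-invariants
\[
A=(\wedge^\bullet\g_1^*)^{G_0}.
\]

For $m\le2$ the answer is classical, because $A$ is the cohomology ring of a compact group or of a symmetric space. For $m=1$ it is an exterior algebra, by the theorem of Hopf, Koszul and Samelson \cite{Ksz}. For $m=2$ it is the tensor product of an exterior algebra and a complete intersection, by H.\,Cartan's theorem \cite{Ca}. Panyushev \cite{Pa1} used these results to classify the irreducible orthogonal modules with a free algebra of skew-invariants. He observed that the subject has no general structure theorems, since no geometry of orbits seems to stand behind it. He also noted that, for modules that are not self-dual, all known free algebras of skew-invariants were two-dimensional.

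We supply the missing geometry for all $\theta$-groups, and use it to extend both classical theorems to gradings of higher order. The orbits that matter are those in $\g_2$. Identify $\g_{-i}$ with $\g_i^*$ by the Killing form. The bracket $\wedge^2\g_1\to\g_2$ gives a homomorphism of algebras
\[
p:\ \C[\g_2]\otimes\wedge^\bullet\g_{-1}\longrightarrow\wedge^\bullet\g_{-1},
\]
which is the identity on $\g_{-1}$ and sends $\sigma\in\g_{-2}$ to the $2$-form $\varpi_\sigma(x,x')=(\sigma,[x,x'])$ on $\g_1$. Put $R=\C[\g_2]^{G_0}$. As for symmetric spaces, we call $\Ach=p(R)\subset A$ the {\it characteristic subalgebra}.

Let $\chi$ be the determinant character of $G_0$ on $\g_{-1}$. The space $A^\chi\subset\wedge^\bullet\g_{-1}$ of semi-invariants of weight $\chi$ is dual to $A$ under the exterior product. For $y\in\g_2$, let $K_y$ be the centraliser of $y$ in $\g_{-1}$. Consider the $R$-module
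\[
B=\{\varphi\in(\C[\g_2]\otimes\wedge^\bullet\g_{-1})^\chi\mid \varphi(y)\in\wedge^\bullet K_y\ \text{ for all } y\in\g_2\}.
\]

\begin{thmA}
For every periodic grading the following hold.
\begin{itemize}
\item[\sf(i)] $B$ is a free $R$-module, and $p(B)=A^\chi$.
\item[\sf(ii)] $\Ach$ is a complete intersection: it is the quotient of the polynomial algebra $R$ by a homogeneous system of parameters.
\item[\sf(iii)] $\dim A\le\dim\Ach\cdot\dim(\wedge^\bullet K_y^*)^{G_0^y}$ for generic $y\in\g_2$.
\end{itemize}
\end{thmA}

\begin{thmB}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[\sf(a)] $\g_0$ is semisimple;
\item[\sf(b)] $G_0$ acts on $\g_1$ with determinant $1$, and generic elements of $\g_2$ are semisimple (for odd $m$, one may replace $\g_2$ by $\g_1$ here);
\item[\sf(c)] $m$ is even, $\theta^{m/2}$ is inner, and generic elements of $\g_2$ are semisimple.
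\end{itemize}
Then $A\simeq\wedge^\bullet P\otimes\Ach$, where $P$ is spanned by elements of odd degree. In case {\sf(c)}, $P=0$.
\end{thmB}

In particular, the Poincar\'e polynomial of $A$ then has the form
\[
\prod_{i}(1+t^{2k_i+1})\ \prod_{j}\frac{1-t^{2c_j}}{1-t^{2r_j}},
\]
where the $r_j$ are the degrees of the basic invariants in $R$. Condition {\sf(b)} holds automatically for $m\le2$, where one recovers the two classical theorems.

\begin{thmC}
Suppose that $G_0$ acts on $\g_1$ with determinant $1$ and that $\g_2$ contains a regular nilpotent element of $\g$. Then the restriction $(\wedge^\bullet\g^*)^G\to A$ is onto. The algebra $A$ is freely generated by the restrictions of those primitive invariants on which $\theta$ acts by the appropriate eigenvalue. For inner $\theta$, these are the primitive invariants of degree divisible by $m$.
\end{thmC}

This gives irreducible modules that are not self-dual and have free algebras of skew-invariants with several generators, see Table~\ref{tab}. For instance, $\wedge^\bullet(\wedge^3\C^9)^{SL_9}$ is an exterior algebra with generators of degrees $3,15,27,39$. Theorem~A has no hypotheses, but we do not know whether the conclusion of Theorem~B holds for every $\theta$.

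The proofs rest on an identity for a Laplacian on the loop algebra of $\theta$. This method is due to Fishel, Grojnowski and Teleman \cite{FGT}, who proved the strong Macdonald conjecture with it, building on Teleman's version of Nakano's identity \cite{Te}. Slofstra \cite{Sl} carried it over to parahoric subalgebras; see also \cite{HK}. From \cite{FGT,Sl} we take the Koszul resolution and the K\"ahler metric. Their truncations are defined by powers of the loop parameter, and they identify harmonic cochains with differential forms. Our $A$ is the relative cohomology of a truncation in degree $2$, where this identification is unavailable once $m>2$. We use polyvector fields instead, and twist by $\chi$. The model for this is Takegoshi's harmonic proof \cite{Ta} of Koll\'ar's theorem on direct images of canonical sheaves \cite{Kol}. The identity itself is proved below from scratch. For $m=1$, the map $p$ was studied by Kostant \cite{K97,K00}.

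\medskip\noindent{\bf Main notation.}
The ground field is $\C$, $G$ is the adjoint group of $\g$, and $(\ ,\ )$ is the Killing form. We have $\theta^m=1$, and $\theta$ acts on $\g_i$ by $\zeta^i$, where $\zeta$ is a primitive $m$th root of unity. For a $\theta$-stable subspace $\mathfrak h$, put $\mathfrak h_i=\mathfrak h\cap\g_i$. Superscripts denote centralisers and stabilisers. For a $G_0$-module $M$, $M^\chi$ is the space of semi-invariants of weight $\chi$. The differential of $\chi$ is also written $\chi$.

A $\theta$-stable compact real form gives an antilinear anti-automorphism $x\mapsto x^*$ that interchanges $\g_i$ and $\g_{-i}$. The Hermitian form $(x,y^*)$ is positive definite, and $\ad x^*$ is adjoint to $\ad x$.

Finally, $N=\dim\g_1$, $n$ is the dimension of $K_y$ for generic $y\in\g_2$, and $B^q$ is the part of $B$ of exterior degree $q$.

\section{Cartan subspaces and centralisers}

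The action of $G_0$ on $\g_2$ is a $\theta$-group for the reductive algebra $\sum_i\g_{2i}$. We recall the following from \cite{Vi}. Let $\ce\subset\g_2$ be a Cartan subspace, that is, a maximal commutative subspace of semisimple elements, and put $\ell=\dim\ce$. Then $R$ is a polynomial algebra in $\ell$ variables, and $\ce\to\Spec R$ is finite and onto. The closed orbits are those meeting $\ce$. Each fibre of $\g_2\to\Spec R$ has codimension $\ell$ and consists of finitely many orbits. These facts have three consequences.

\begin{itemize}
\item $\C[\g_2]$ is free over $R$. Hence $(\C[\g_2]\otimes M)^\chi$ is a free $R$-module of finite rank for each finite-dimensional $G_0$-module $M$.
\item For generic $y\in\g_2$, the space $\g_{-2}^y$, being the annihilator of $[\g_0,y]$, has dimension $\ell$.
\item The field $\C(\g_2)^{G_0}$ is algebraic over the fraction field of $R$, and so equals it, because $G_0$ is connected. Hence elements of $(\C[\g_2]\otimes M)^\chi$ that are independent over $R$ have independent values at a generic point. Indeed, a minimal relation over $\C(\g_2)$ with one coefficient equal to $1$ has invariant coefficients.
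\end{itemize}

Let $\el=\g^{\ce}$. It is a $\theta$-stable Levi subalgebra, and we write $\el=\z\oplus\el'$, where $\z$ is the centre and $\el'=[\el,\el]$. Then $\z_2=\ce$, the space $\el'_2$ consists of nilpotent elements, and $G_0\cdot\el_2$ is dense in $\g_2$. Thus generic elements of $\g_2$ are semisimple if and only if $\el'_2=0$.

The cocharacters of the centre of $G^{\ce}$ give $\z$ a rational structure. Both $\theta|_\z$ and the weights of $\z$ in $\g$ are defined over $\mathbb Q$. Hence $\dim\z_i=\dim\z_j$ whenever $\zeta^i$ and $\zeta^j$ have the same order.

The space $K_y$ is the kernel of the skew form $\omega_y(u,v)=(y,[u,v])$ on $\g_{-1}$. Therefore
\begin{equation}\label{det}
\chi|_{G_0^y}\ \text{ is the determinant of $G_0^y$ on } K_y .
\end{equation}

\begin{lemma}\label{pos}
If $\g_2=0$, then some $\xi\in\g_0$ acts on $\g_1$ with positive eigenvalues.
\end{lemma}

\begin{proof}
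Take $\xi=\sum[e_a,e_a^*]$, where $\{e_a\}$ is an orthonormal basis of $\g_1$. Since $[\g_1,\g_1]=0$, we have $([\xi,x],x^*)=\sum\|[e_a^*,x]\|^2$ for $x\in\g_1$. If this vanishes, then $[x^*,x]=0$, so $\ad x$ is a normal operator. But $(\ad x)^m=0$, because on each $\g_i$ it factors through $\g_2$. Hence $x=0$.
\end{proof}

\begin{corollary}\label{stable}
Suppose $\el'_2=0$, and let $y\in\ce$ be generic. Then $(\wedge^\bullet K_y^*)^{G_0^y}\subset\wedge^\bullet\z_{-1}^*$. If moreover $\chi=1$, then $\el'_{1}=\el'_{-1}=0$.
\end{corollary}

\begin{proof}
Here $K_y=\z_{-1}\oplus\el'_{-1}$. Lemma~\ref{pos}, applied to $\el'$, gives $\xi\in\el'_0\subset\g_0^y$ that kills $\z$ and has negative eigenvalues on $\el'_{-1}$. This proves the first claim. The second follows from \eqref{det}.
\end{proof}

\begin{lemma}\label{rankone}
If $\ell\le1$, then $\dim\z_{-1}\le1$.
\end{lemma}

\begin{proof}
We may assume $\ce=\C y\ne0$. Then $y$ lies in one minimal $\theta$-stable ideal, and the other ones do not contribute to $\z$. If this ideal has $k$ simple summands, projection to one of them identifies its grading with the $\Z/(m/k)$-grading defined by $\theta^k$. So we may assume that $\g$ is simple.

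If $m$ is odd, then $\dim\z_{-1}=\dim\z_2=1$.

Let $m$ be even and put $\vartheta=\theta^{m/2}$. Then $\vartheta$ fixes $y$ and acts on $\z_{\pm1}$ by $-1$. Choose a Cartan subalgebra of $\g^\vartheta$ containing $y$. Its centraliser $\te$ is a Cartan subalgebra of $\g$ containing $\z$. The $(-1)$-eigenspace of $\vartheta$ in $\te$ has dimension $\rk\g-\rk\g^\vartheta$. This number is $0$ if $\vartheta$ is inner. For outer $\vartheta$ it is $1$ in type $\mathbf D$ and $2$ in type $\mathbf E_6$. In the last case $m>2$, since $m=2$ would give $\ell=4$. So $\z_1$ and $\z_{-1}$ are different eigenspaces of equal dimension, and we are done.

It remains to treat outer $\vartheta$ in type $\mathbf A$. Then $\theta$ is outer and $m/2$ is odd, so $-\zeta^2$ has order $m$. The map $-\theta$ extends to an anti-automorphism of the matrix algebra, whence $\theta(y^j)=-(-\zeta^2)^jy^j$. Now $\z\simeq\C[y]/\C{\cdot}1$, and the class of $y^{m+1}$ lies in $\z_2=\C y$. Thus $\z$ is spanned by the classes of $y,\dots,y^m$, and their eigenvalues are distinct.
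\end{proof}

\section{A Laplacian on the loop algebra}

Let $\LL=\bigoplus_{j\in\Z}\LL(j)$, where $\LL(j)=\g_jt^j$. Extend the form and the involution by $(xt^i,yt^j)=\delta_{i+j,0}(x,y)$ and $(xt^j)^*=x^*t^{-j}$. Write $\xi_+$, $\xi_0$, $\xi_-$, $\xi_{\ge0}$ for the parts of $\xi\in\LL$ of positive, zero, negative and non-negative degree. Put
\[
U=\LL(\le-1),\qquad L=\LL(\ge2),\qquad L^\vee=\LL(\le-2),\qquad E=\mathcal S^\bullet(L^\vee)\otimes\wedge^\bullet U .
\]
Let $\pr$ be the projection of $\LL$ onto $L^\vee$, and let $D$ act on $\LL(-j)$ by $j$. We write $u,v$ for the odd generators of $E$ and $\sigma$ for the even ones. Elements of $E$ are polynomial maps $L\to\wedge^\bullet U$. A generator taken from $\LL(-j)$ has {\it weight\/} $j$, and the weight spaces of $E$ are finite-dimensional.

Define even derivations $\nabla(\xi)$ of $E$, linear in $\xi\in\LL$, by
\[
\nabla(\xi)\sigma=\pr[\xi,\sigma],\qquad
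\nabla(\xi)v=\begin{cases}[\xi,v]_-,&\xi\in\LL(\ge0),\\ D^{-1}[\xi,Dv],&\xi\in U.\end{cases}
\]
Define odd derivations $\kappa(w)$, for $w\in\LL(\ge-1)$, and $\delta$. They kill $L^\vee$, and they map $U$ to $L^\vee$ by
\[
\kappa(w)v=\pr[v,w],\qquad \delta v=\pr Dv .
\]

Give $L^\vee$ the Hermitian form $(\sigma,\sigma'^*)$, and give $U$ the form $(Du,v^*)$. Extend these to $E$ so that multiplication by a generator is adjoint to contraction with it. Then $\nabla(\xi)^\dagger=\nabla(\xi^*)$.

Choose an orthonormal basis of $\LL(\ge1)$ consisting of vectors $e_a\in\LL(j_a)$, and put $u_a=e_a^*$. Let $\ep_a$ be exterior multiplication by $u_a/j_a$, and let $\iota_a$ be the odd derivation that kills $L^\vee$ and satisfies $\iota_av=(e_a,v)$. Then $\ep_a^\dagger=\iota_a$ and $\iota_b\ep_a+\ep_a\iota_b=\delta_{ab}/j_a$. Set
\[
d=\sum_a\ep_a\nabla(e_a).
\]
Identify $v\in U$ with the functional $(Dv,\cdot\,)$ on $\LL(\ge1)$. Then
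\[
dv(e_a,e_b)=j_b([e_a,v],e_b)-j_a([e_b,v],e_a)=-(Dv,[e_a,e_b]).
\]
So $d$ is the Chevalley--Eilenberg differential of $\LL(\ge1)$ with coefficients in $\mathcal S^\bullet(L^\vee)$. Likewise, $\delta$ is the Koszul differential for the ideal $L\subset\LL(\ge1)$. Checking on generators gives $d^2=\delta^2=d\delta+\delta d=0$. Both differentials commute with $G_0$ and preserve the weight.

Let $\{w_k\}$ be a homogeneous orthonormal basis of $\LL(\ge-1)$. All sums below are finite on each weight space.

\begin{theorem}\label{lap}
On $E^\chi$ one has
\[
dd^\dagger+d^\dagger d=\sum_a\frac1{j_a}\nabla(e_a)^\dagger\nabla(e_a)+\sum_k\kappa(w_k)^\dagger\kappa(w_k).
\]
\end{theorem}

\begin{proof}
We have $d^\dagger=\sum_b\nabla(u_b)\iota_b$. So the left-hand side equals $\sum_aj_a^{-1}\nabla(u_a)\nabla(e_a)+X$, where
\[
X=\sum_{a,b}\bigl(\ep_a\nabla(e_a)\nabla(u_b)\iota_b-\nabla(u_b)\ep_a\iota_b\nabla(e_a)\bigr).
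\]
We must show that $X=\sum_k\kappa(w_k)^\dagger\kappa(w_k)$.

{\sf 1.} The definitions give
\[
[\nabla(u_b),\ep_a]=\sum_c(u_a,[e_c,u_b])\,\ep_c,\qquad
[\iota_b,\nabla(\xi)]=\sum_c(e_b,[\xi,u_c])\,\iota_c\quad(\xi\in\LL(\ge0)).
\]
Moving $\ep_a$ to the left and $\iota_b$ to the right, we obtain
\[
X=\sum_{a,b}\ep_a\bigl([\nabla(e_a),\nabla(u_b)]-\nabla([e_a,u_b]_-)\bigr)\iota_b-\sum_{a,b}\ep_a\iota_b\nabla([e_a,u_b]_+).
\]
On $E^\chi$ we have $\nabla(\xi_+)=\nabla(\xi_{\ge0})-\chi(\xi_0)$. Substitute this in the last sum and move $\iota_b$ to the right once more. With $\Theta(e,u)=[\nabla(e),\nabla(u)]-\nabla([e,u])$, the result is
\[
X=\sum_{a,b}\ep_a\Theta(e_a,u_b)\iota_b+\sum_{a,b}\chi([e_a,u_b]_0)\,\ep_a\iota_b-\sum_{a,b,c}(e_b,[[e_a,u_b]_{\ge0},u_c])\,\ep_a\iota_c .
\]
For $j_a=j_c$, put $\tau_r^{ac}=\tr(\ad e_a\ad u_c\,|\,\LL(r))$. A term of the last sum vanishes unless $j_a=j_c=j$ and $j_b\le j$. Its coefficients with $j_b=i$ add up to $-\tr(\ad u_c\ad e_a\,|\,\LL(-i))=-\tau^{ac}_{j-i}$. Hence
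\begin{equation}\label{X}
X=\sum_{a,b}\ep_a\Theta(e_a,u_b)\iota_b+\sum_{j_a=j_b=j}\bigl(\chi([e_a,u_b])+\tau_0^{ab}+\dots+\tau_{j-1}^{ab}\bigr)\ep_a\iota_b .
\end{equation}

{\sf 2.} The derivation $\Theta(e,u)$ preserves both $U$ and $L^\vee$. Write it as $\Theta_\wedge+\Theta_{\mathcal S}$ accordingly. For $u,v\in U$ we have $\nabla(u)v-\nabla(v)u=[u,v]$. Therefore
\[
\Theta(e,u)v-\Theta(e,v)u=\bigl([e,[u,v]]-[u,[e,v]]-[[e,u],v]\bigr)_-=0 .
\]
Since the $\iota$'s anticommute, it follows that
\[
\sum_b\Theta_\wedge(e_a,u_b)\iota_b=\sum_{b,c}(\Theta(e_a,u_b)u_c)\wedge\iota_c\iota_b=0 .
\]

{\sf 3.} Since $\ad u$ preserves $L^\vee$, the Jacobi identity gives
\[
\Theta(e,u)\sigma=\pr[u,(1-\pr)[e,\sigma]]=\sum_k([e,\sigma],w_k^*)\,\pr[u,w_k].
\]
Let $\mu_{bk}$ be multiplication by the even generator $\pr[u_b,w_k]$. Its adjoint is the derivation $\mu_{bk}^\dagger:\sigma\mapsto([e_b,\sigma],w_k^*)$. Thus
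\[
\Theta_{\mathcal S}(e_a,u_b)=\sum_k\mu_{bk}\mu_{ak}^\dagger,\qquad \kappa(w_k)=\sum_b\mu_{bk}\iota_b .
\]
Moreover, $\sum_k[\mu_{ak}^\dagger,\mu_{bk}]=\sum_k([e_a,\pr[u_b,w_k]],w_k^*)$. This equals $\tau^{ab}_{-1}+\dots+\tau^{ab}_{j-2}$ if $j_a=j_b=j$, and is zero otherwise. So \eqref{X} becomes
\[
X=\sum_k\kappa(w_k)^\dagger\kappa(w_k)+\sum_{j_a=j_b=j}\bigl(\chi([e_a,u_b])+\tau^{ab}_{j-1}-\tau^{ab}_{-1}\bigr)\ep_a\iota_b .
\]
Finally, $\chi([e_a,u_b])=\tr(\ad[e_a,u_b]\,|\,\LL(-1))=\tau^{ab}_{-1}-\tau^{ab}_{j-1}$, and the last sum vanishes.
\end{proof}

Let $V\subset E^\chi$ be the joint kernel of all the $\nabla(e_a)$ and $\kappa(w_k)$. By Theorem~\ref{lap} it is the space of harmonic cochains, so
\begin{equation}\label{hodge}
\ker(d\,|\,E^\chi)=V\oplus dE^\chi .
\end{equation}
The value of $\kappa(w)v$ at $\psi\in L$ is $(w,[\psi,v])$, and $\LL(\ge-1)$ is the orthogonal complement of $L$. Hence $\varphi\in E$ is killed by all the $\kappa(w)$ if and only if
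\begin{equation}\label{vert}
\varphi(\psi)\in\wedge^\bullet T_\psi\ \text{ for all }\psi\in L,\qquad\text{where }\ T_\psi=\{u\in U\mid[\psi,u]\in L\}.
\end{equation}
Note that $T_\psi\cap\LL(-1)=K_yt^{-1}$, where $yt^2$ is the component of $\psi$ in $\LL(2)$.

Give an odd generator of weight $j$ the {\it excess\/} $j-1$, and an even one the excess $j-2$. Let $E_k$ and $V_k$ be the parts of excess $k$, and let $V_k^q\subset V_k$ be the part of exterior degree $q$. Both $d$ and $\delta$ lower the excess by one. We have $E_0=\C[\g_2]\otimes\wedge^\bullet\g_{-1}$, and each $E_k$ is the tensor product of $\C[\g_2]$ with a finite-dimensional $G_0$-module. The operators $\nabla(e_a)$ kill $E_0$. So $d$, $\delta$, $\nabla(e_a)$ and $\kappa(w_k)$ are all $R$-linear, and \eqref{vert} shows that $V_0=B$.

\begin{proposition}\label{res}
{\sf(i)} Each $V_k^q$ is a free $R$-module.

{\sf(ii)} $\delta V\subset V$, and $p$ induces an isomorphism $B/\delta V_1\simeq A^\chi$.
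\end{proposition}

\begin{proof}
{\sf(i)} Let $Z_k$ be the kernel of $d$ on the free module $E_k^\chi$. By \eqref{hodge}, $Z_k=V_k\oplus dE^\chi_{k+1}$ as $R$-modules. Suppose $Z_k$ is projective, as $Z_0=E_0^\chi$ is. Then $V_k$ and $dE_{k+1}^\chi$ are projective. So $E^\chi_{k+1}\to dE^\chi_{k+1}$ splits, and $Z_{k+1}$ is projective. It remains to recall that finitely generated graded projective $R$-modules are free.

{\sf(ii)} The operator $\delta$ anticommutes with $\kappa(w)$, and on generators one finds $[\nabla(e_a),\delta]=-j_a\kappa(e_a)$. Hence $\delta V\subset V$. Filtering by polynomial degree and using \eqref{hodge}, we see that $(V,\delta)\to(E^\chi,d+\delta)$ is a quasi-isomorphism.

The inclusion $(\wedge^\bullet\g_{-1},0)\to(E,d+\delta)$ is also a quasi-isomorphism. To see this, filter by the total number of generators. The leading differential is $\delta$, and its cohomology is $\wedge^\bullet\LL(-1)$.

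Extend $p$ by zero to elements of positive excess. Then $p\circ(d+\delta)=0$. It suffices to check this on generators of excess one. For odd $v\in\LL(-2)$ we have $dv=-\varpi_{Dv}$ and $\delta v=Dv$. For even $\sigma\in\LL(-3)$ the equality $p(d\sigma)=0$ is the Jacobi identity.

Thus $p$ is a left inverse of the above inclusion, and it induces $H(V,\delta)\simeq A^\chi$. In excess zero this is the claim.
\end{proof}

\section{The characteristic subalgebra}

Part {\sf(i)} of Theorem~A is contained in Proposition~\ref{res}. Since $\delta$ lowers the exterior degree by one, we also have
\[
A^\chi=\bigoplus_{q=0}^np(B^q),\qquad p(B^q)\simeq B^q/\delta V_1^{q+1}.
\]
The summand with $q=n$ determines $\Ach$.

\begin{theorem}\label{char}
The module $B^n$ is free of rank one. The kernel $I$ of $R\to A$ is generated by a homogeneous system of parameters, and $p(B^n)\simeq B^n/IB^n$.
\end{theorem}

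\begin{proof}
{\sf 1.} For $\sigma\in\g_{-2}$, the form $\varpi_\sigma$ has the same rank as $\omega_{\sigma^*}$. So $\varpi_\sigma^s=0$ whenever $2s>N-n$. The powers $\sigma^s$ span $\mathcal S^s(\g_{-2})$. Hence $p(B^q)$ has no component in $\wedge^N\g_{-1}$ when $q<n$. But $\wedge^N\g_{-1}\subset A^\chi$, and therefore
\[
\wedge^N\g_{-1}\subset p(B^n).
\]
In particular $B^n\ne0$. Its rank is at most one, because $\wedge^nK_y$ is a line for generic $y$. Thus $\delta V_1^{n+1}=JB^n$ for a proper homogeneous ideal $J\subset R$ of finite codimension.

{\sf 2.} We claim that $V_1^{n+1}$ has rank at most $\ell$. Write $\varphi\in V_1^{n+1}$ as $\varphi'+\varphi''$, where
\[
\varphi'\in\C[\g_2]\otimes\wedge^n\LL(-1)\otimes\LL(-2)
\]
and $\varphi''$ is linear in the component of $\psi$ in $\LL(3)$, with values in $\wedge^{n+1}\LL(-1)$. For $\psi=yt^2$ we have $T_\psi=\bigoplus_{j\ge1}\g_{-j}^yt^{-j}$. So \eqref{vert} gives $\varphi'(y)\in\wedge^nK_y\otimes\g_{-2}^y$, and this space has dimension $\ell$ for generic $y$. If $\varphi'=0$, then \eqref{vert} shows that the generic values of $\varphi$ lie in $\wedge^{n+1}K_y=0$, so $\varphi=0$. The claim follows.

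Since $V_1^{n+1}$ is free, $J$ is generated by at most $\ell$ homogeneous elements. It has finite codimension in a polynomial algebra in $\ell$ variables, so these elements form a system of parameters. In particular, $R/J$ is Gorenstein. Under $p(B^n)\simeq R/J$ its socle is the component of top degree, namely $\wedge^N\g_{-1}$.

{\sf 3.} Let $f\in R$. By duality, $p(f)=0$ if and only if $p(f)A^\chi$ has no component in $\wedge^N\g_{-1}$. By step~1 this depends only on $p(f)\,p(B^n)$. So it holds if and only if the ideal generated by $f$ in $R/J$ misses the socle, that is, if and only if $f\in J$. Hence $I=J$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Only {\sf(iii)} is left. The module $A^\chi$ is a quotient of $B/IB$, so $\dim A\le\dim\Ach\cdot\rk_RB$. For generic $y$, the rank of $B$ is at most the dimension of the space of $G_0^y$-semi-invariants of weight $\chi$ in $\wedge^\bullet K_y$. By \eqref{det}, that space is isomorphic to $(\wedge^\bullet K_y^*)^{G_0^y}$.
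\end{proof}

\begin{corollary}\label{even}
Under condition {\sf(c)} of Theorem~B, $A=\Ach$.
\end{corollary}

\begin{proof}
The element $\theta^{m/2}$ lies in the connected group $G^{\ce}$, so it acts trivially on $\z$. It acts on $\g_{-1}$ by $-1$, whence $\z_{-1}=0$. Apply Corollary~\ref{stable} and Theorem~A{\sf(iii)}.
\end{proof}

\section{The exterior factor}

From now on $\chi=1$. Then $B$ is an algebra, and $p:B\to A$ is a surjective homomorphism.

\begin{lemma}\label{crit}
Suppose $b_1,\dots,b_n\in B^1$ are homogeneous and $b_1\wedge\dots\wedge b_n$ generates $B^n$. Then $A\simeq\wedge^\bullet\langle p(b_1),\dots,p(b_n)\rangle\otimes\Ach$.
\end{lemma}

\begin{proof}
The vectors $b_i(y)$ form a basis of $K_y$ for generic $y$. So each $\varphi\in B^q$ can be written as $\sum f_Sb_S$, where $b_S=\bigwedge_{i\in S}b_i$ and the $f_S$ are rational functions. Multiplying by the complementary product gives $f_S\,b_1\wedge\dots\wedge b_n\in B^n$, whence $f_S\in R$. Thus $B=R\otimes\wedge^\bullet\langle b_1,\dots,b_n\rangle$.

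Every nonzero ideal of $B/IB$ therefore meets $B^n/IB^n$. By Theorem~\ref{char}, $p$ is injective on $B^n/IB^n$. Hence $B/IB\simeq A$.
\end{proof}

If $b_i$ has polynomial degree $k_i$, then $p(b_i)$ has degree $2k_i+1$.

\begin{theorem}\label{main}
Suppose $\chi=1$ and $\el'_1=0$. Then $A\simeq\wedge^\bullet P\otimes\Ach$, where $P$ is spanned by $\dim\z_{-1}$ elements of odd degree.
\end{theorem}

\begin{proof}
Here $\el'_{-1}=0$, so $K_y=\z_{-1}$ for generic $y\in\el_2$, and $n=\dim\z_{-1}$. The module $B^1$ is free of rank at most $n$, and $B^n$ is free of rank one. It is therefore enough to show that $\wedge^n_RB^1\to B^n$ is onto outside a subset of codimension at least two in $\Spec R$. The map is then an isomorphism, and Lemma~\ref{crit} applies.

The nonzero weights of $\ce$ in $\g$ define hyperplanes in $\ce$. Let $s\in\ce$ lie on at most one of them. Since $\ce\to\Spec R$ is finite and onto, it suffices to prove surjectivity at the image of each such $s$.

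Put $\ka=\g^s=\ah\oplus\ka'$, where $\ah$ is the centre and $\ka'=[\ka,\ka]$. The group $Z=G_0^s$ lies in the connected group $G^s$, so it acts trivially on $\ah$. We have $\ce=\ah_2\oplus\ce'$, where $\ce'$ is a Cartan subspace of $\ka'_2$. By the choice of $s$, $\dim\ce'\le1$.

The orbit of $s$ is closed, and $\g_2=[\g_0,s]\oplus\ka_2$. By Luna's slice theorem \cite{Lu}, the map $\ka_2/\!\!/Z\to\Spec R$ is \'etale at the image of $s$. Near that point, the pull-back of $\g_2$ is $G_0\times_Z\ka_2$. Also $K_y\subset\ka$ whenever $y\in\ka_2$ and $\ad y$ is invertible on $\g/\ka$, which is a $Z$-invariant open condition satisfied by $s$. So, after this \'etale base change, $B$ becomes the algebra of $Z$-equivariant polynomial maps $\varphi:\ka_2\to\wedge^\bullet\ka_{-1}$ with $\varphi(y)\in\wedge^\bullet(K_y\cap\ka)$. This algebra is
\[
\C[\ah_2]\otimes\wedge^\bullet\ah_{-1}\otimes B',
\]
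where $B'$ is defined in the same way for $Z$ acting on $\ka'$.

Let $n'$ be the generic dimension of $K_y\cap\ka'$ for $y\in\ka'_2$, so that $n=\dim\ah_{-1}+n'$. The centraliser of $\ce'$ in $\ka'$ is $(\z\cap\ka')\oplus\el'$, and $\el'_{-1}=0$. Lemma~\ref{rankone}, applied to $\ka'$, gives $n'\le\dim(\z\cap\ka')_{-1}\le1$. Hence the part of exterior degree $n$, which is $\C[\ah_2]\otimes\wedge^{n-n'}\ah_{-1}\otimes B'^{\,n'}$, is generated by products of $n$ elements of exterior degree one. This is the required surjectivity.
\end{proof}

Note that $\dim P=\ell$ for odd $m$, and $\dim P=\rk\g-\rk\g_0$ for $m=2$.

\begin{proof}[Proof of Theorem B]
Case {\sf(c)} is Corollary~\ref{even}.

{\sf(b)} If generic elements of $\g_2$ are semisimple, then $\el'_1=0$ by Corollary~\ref{stable}, and Theorem~\ref{main} applies. Now let $m$ be odd. An automorphism of $\mathbb Q(\zeta)$ taking $\zeta^2$ to $\zeta$ takes $\ce=\z_2$ to $\z_1$. So $\z_1$ has dimension $\ell$ and centraliser $\el$. The same argument with $1$ and $2$ interchanged shows that Cartan subspaces of $\g_1$ have dimension at most $\ell$. Thus $\z_1$ is one of them. If generic elements of $\g_1$ are semisimple, it follows again that $\el'_1=0$.

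{\sf(a)} Here $\chi=1$. Both $A$ and $\Ach$ are tensor products over the minimal $\theta$-stable ideals. As in Lemma~\ref{rankone}, we may assume that $\g$ is simple, and also that $\g_1\ne0$. Then the Kac diagram of $\theta$ has a single nonzero label, and $m\le6$ \cite[ch.\,8]{Kac}.

For $m=1,2,4$, the space $\g_2$ is the adjoint module of $\g_0$ or the isotropy module of a symmetric pair, so {\sf(b)} applies. For $m=3,5,6$ there are twelve gradings. One is the grading of $\mathbf G_2$ with $(G_0,\g_1)=(SL_3,\C^3)$, where $A$ has the basis $\{1,\det\}$. In the others, $\g_2$ is, up to automorphisms of $G_0$, one of the following: a module from Table~\ref{tab}, $(SL_3\times\mathbf E_6,\C^3\otimes\C^{27})$, $(\mathbf G_2,\C^7)$, or the adjoint module of $SL_2$. All these modules have closed generic orbits \cite{Vi,PV}, so {\sf(b)} applies again.
\end{proof}

\section{Free algebras of skew-invariants}

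Choose basic invariants $F_1,\dots,F_r\in\C[\g]^G$, of degrees $d_i$, with $F_i\circ\theta=\eta_iF_i$. Let $\tilde p$ be the analogue of $p$ for the trivial grading of $\g$. For $F\in\C[\g]^G$ without constant term, the form $\tilde p(F)$ is invariant and exact, hence zero. Restricting to $\g_1$ gives
\begin{equation}\label{vanish}
F_i|_{\g_2}\in I .
\end{equation}
By Chevalley's transgression formula, the forms $\Psi_i=\tilde p(\operatorname{grad}F_i)$, of degrees $2d_i-1$, are a basis of the primitive invariants in $\wedge^\bullet\g^*$; see \cite{K97}. The precise form of Theorem~C is as follows.

\begin{theorem}\label{free}
Suppose $\chi=1$ and $\g_2$ contains a regular nilpotent element. Then $A$ is the exterior algebra on the forms $\Psi_i|_{\g_1}$ with $\eta_i=\zeta^{2d_i-1}$.
\end{theorem}

\begin{proof}
We use the graded Kostant section, as in \cite[\S\,3]{Pa2}. Include the regular nilpotent element $e\in\g_2$ in an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with $h\in\g_0$ and $f\in\g_{-2}$. Put $\Sigma=e+\g_2^f$. Since $\g_2=[\g_0,e]\oplus\g_2^f$, the set $G_0\cdot\Sigma$ is dense in $\g_2$.

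By \cite{K63}, restriction gives $\C[\g]^G\simeq\C[e+\g^f]$, and the vectors $\operatorname{grad}F_i(y)$ form a basis of $\g^y$ for every $y\in e+\g^f$. The first fact shows that $R\simeq\C[\Sigma]$ and that $R$ is generated by the restrictions of the $F_i$. So $\Ach=\C$ by \eqref{vanish}.

For $y\in\g_2$, the automorphism $\theta$ multiplies $\operatorname{grad}F_i(y)$ by $\eta_i^{-1}\zeta^{2d_i-2}$. Hence the maps $b_i=\operatorname{grad}F_i|_{\g_2}$ with $\eta_i=\zeta^{2d_i-1}$ lie in $B^1$, and their values form a basis of $K_y$ at every $y\in\Sigma$. On $\Sigma$, any element of $B^n$ is therefore their product multiplied by an element of $\C[\Sigma]\simeq R$. By density the same holds on $\g_2$. Apply Lemma~\ref{crit}, noting that $p(b_i)=\Psi_i|_{\g_1}$.
\end{proof}

\begin{examples}
{\sf 1.} Let $m$ be odd, and let $\theta$ multiply each simple root vector by $\zeta^2$. Then $\g_2$ contains a regular nilpotent element, and $\dim\g_0=\sum_i(2\lfloor(d_i-1)/m\rfloor+1)$. Comparison with Kac's classification identifies the last five gradings in Table~\ref{tab}. For the first one, take $m=3$ and compose this automorphism of $\mathfrak{so}_8$ with the pinned triality. In each row $\g_0$ is semisimple, so Theorem~\ref{free} gives the last column. As a check, the degrees add up to $\dim\g_1$.

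\begin{table}[htbp]
\caption{Free algebras of skew-invariants for modules that are not self-dual}\label{tab}
\medskip\centering
\begin{tabular}{cclll}
$\g$&$m$&$G_0$ (up to isogeny)&$\g_1$&degrees of generators\\ \hline
$\mathbf D_4$&3&$SL_3$&$\mathcal S^3\C^3$&$3,\,7$\\
$\mathbf F_4$&3&$SL_3\times SL_3$&$\C^3\otimes\mathcal S^2\C^3$&$3,\,15$\\
$\mathbf E_6$&3&$SL_3\times SL_3\times SL_3$&$\C^3\otimes\C^3\otimes\C^3$&$3,\,9,\,15$\\
$\mathbf E_7$&3&$SL_3\times SL_6$&$\C^3\otimes\wedge^2\C^6$&$3,\,15,\,27$\\
$\mathbf E_8$&3&$SL_9$&$\wedge^3\C^9$&$3,\,15,\,27,\,39$\\
$\mathbf E_8$&5&$SL_5\times SL_5$&$\C^5\otimes\wedge^2\C^5$&$15,\,35$\\ \hline
\end{tabular}
\end{table}

{\sf 2.} The $\mathbf E_6$ row says that the Kronecker coefficient of three $k\times3$ rectangles is the coefficient of $q^k$ in $(1+q)(1+q^3)(1+q^5)$. These numbers belong to the sequences studied in \cite{BI,AY}.

Transposing partitions turns the plethysm $\wedge^{3k}(\wedge^3)$ into $\mathcal S^{3k}(\mathcal S^3)$. So the row for $SL_9$ says that the $SL_k$-invariants of degree $3k$ of a cubic form in $k$ variables form a space whose dimension is the coefficient of $q^k$ in
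\[
(1+q)(1+q^5)(1+q^9)(1+q^{13}).
\]

{\sf 3.} In the following three gradings, $A=\Ach$ by Corollary~\ref{even}. The groups are the obvious products of special linear groups.
\[
\begin{array}{cclll}
\g&m&\g_1&\text{degrees of }R&\text{Poincar\'e polynomial of }A\\ \hline
\mathbf E_7&4&\C^2\otimes\C^4\otimes\C^4&2,4,6,6,8,10&\dfrac{(1-t^{24})(1-t^{28})}{(1-t^{8})(1-t^{12})}\rule{0pt}{4ex}\\[2.5ex]
\mathbf E_8&4&\C^2\otimes\wedge^2\C^8&2,6,8,10,12,14,18&\dfrac{(1-t^{40})(1-t^{48})}{(1-t^{12})(1-t^{20})}\\[2.5ex]
\mathbf E_8&6&\C^2\otimes\C^3\otimes\C^6&6,12,18&\dfrac{1-t^{48}}{1-t^{12}}
\end{array}
\]
To get the last column, note that the factor $SL_2$ acts trivially on $\g_2$, so no element of $\ce$ is regular in $\g$. A nonzero semisimple element on which all basic invariants but the one of top degree vanish is regular \cite{K59}. Hence the other $F_i$ generate an ideal $I'$ of finite codimension in $R$, and $I'\subset I$ by \eqref{vanish}. Only those with $m\mid2d_i$ can be nonzero on $\g_2$, and there are exactly $\ell$ of them. So $R/I'$ is a complete intersection, with the displayed polynomial as its Hilbert series when degrees are doubled. Its socle has degree $\dim\g_1$, in which $A\ne0$. Therefore $I=I'$.
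\end{examples}

The gradings not covered by Theorems~B and~C are still subject to Theorem~A. For them we have not determined the structure of $A$ over $\Ach$.

\begin{question}
Is $A$ the tensor product of $\Ach$ and an exterior algebra for every periodic grading?
\end{question}

\end{document}
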